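\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\ul}{\underline{u}_\mu}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\boldsymbol{\alpha}}

\begin{document}

\title[Multi-layer solutions of the Keller--Segel equation]
{Multi-layer solutions of the stationary Keller--Segel equation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonheure, Casteras and Noris proved that the Neumann problem for
\[
-\Delta v+v=\lambda e^v,\qquad v>0,
\]
in a ball has radial solutions with any prescribed number of layers, whose radii
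converge as $\lambda\to0$ to a critical point of an optimal partition functional.
We give a short and self-contained proof by ordinary differential equations. It needs no
min-max construction, blow-up analysis, nondegeneracy result or gluing. It also shows that
the limit configuration is unique, and that all radial solutions with a local minimum
at the origin and the same number of oscillations have the same limit.
\end{abstract}

\maketitle

\section{Introduction}

In the model of chemotaxis due to Keller and Segel \cite{KS}, a population diffuses and
drifts up the gradient of a substance that it produces. At equilibrium the density of the
population is a function of the concentration $v$ of that substance, and a single equation
remains. A logarithmic sensitivity leads to the equation $-\varepsilon^2\Delta v+v=v^p$ of
Lin, Ni and Takagi \cite{LNT}. A linear sensitivity leads to
\begin{equation}\label{eq:v}
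\begin{cases}
-\Delta v+v=\lambda e^v,\quad v>0 &\text{in } B_1,\\
\partial_\nu v=0 &\text{on }\partial B_1,
\end{cases}
\end{equation}
which we study in the unit ball $B_1$ of $\R^N$, $N\geq2$.

Both equations have solutions concentrating on spheres. For the power nonlinearity,
Malchiodi, Ni and Wei \cite{MNW} found layers that cluster at the boundary as
$\varepsilon\to0$, while Bonheure, Grossi, Noris and Terracini \cite{BGNT} found layers
that stay apart as $p\to\infty$. For \eqref{eq:v} with $\lambda\to0$, a solution with one
boundary layer is due to Pistoia and Vaira \cite{PV}. Solutions with any number of layers
were obtained by Bonheure, Casteras and Noris \cite{BCN}, who adapted the method of
\cite{BGNT}. A different construction, with finer asymptotics, is given in \cite{BCN2}.

The purpose of this paper is to give an elementary proof of the multi-layer theorem of
\cite{BCN}. Writing $\lambda=\mu e^{-\mu}$ with $\mu>1$, and $v=\mu u$, we turn \eqref{eq:v} into
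\begin{equation}\label{eq:u}
\begin{cases}
-\Delta u+u=e^{\mu(u-1)},\quad u>0 &\text{in } B_1,\\
\partial_\nu u=0 &\text{on }\partial B_1,
\end{cases}
\end{equation}
and $\lambda\to0$ corresponds to $\mu\to\infty$. Radial functions are regarded as functions of
$r\in[0,1]$, and we put $m:=N-1$ throughout. Let $G(r,s)$ be the Green function of
\[
\Lcal u:=-u''-\frac mr u'+u,\qquad u'(0)=u'(1)=0,
\]
extended to $s=1$ by continuity (see the Appendix). On the set
\[
\Sigma_k:=\{\bs=(s_1,\dots,s_k):\ 0<s_1<\dots<s_k\leq1\},
\]
whose coordinates we call \emph{nodes}, define
\begin{equation}\label{eq:phi}
\varphi(\bs):=\inf\big\{\|u\|^2_{H^1(B_1)}:\ u\in H^1_{rad}(B_1),\ u(s_1)=\dots=u(s_k)=1\big\}.
\end{equation}
A point $\bs\in\Sigma_k$ is \emph{critical} if $\partial_j\varphi(\bs)=0$ for every $j$ with
$s_j<1$ (see Remark \ref{rem:face}).

\begin{theorem}[{\cite[Theorem 1.4]{BCN}}]\label{thm:main}
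Let $k\geq1$ be an integer.
\begin{itemize}
\item[(i)] For all large $\mu$, problem \eqref{eq:u} has a radial solution $u_\mu$ with exactly
$k$ local maximum points in $[0,1]$, which satisfy $0<\alpha_{1,\mu}<\dots<\alpha_{k,\mu}<1$.
\item[(ii)] For all large $\mu$, problem \eqref{eq:u} has a radial solution $u_\mu$ with exactly
$k$ local maximum points in $[0,1]$, which satisfy $0<\alpha_{1,\mu}<\dots<\alpha_{k,\mu}=1$.
\item[(iii)] In both cases $(\alpha_{1,\mu},\dots,\alpha_{k,\mu})$ converges, as $\mu\to\infty$,
to a critical point $\ba=(\alpha_1,\dots,\alpha_k)$ of $\varphi$ in $\Sigma_k$.
\item[(iv)] In both cases $u_\mu$ converges pointwise to $\sum_{j=1}^kA_jG(\cdot,\alpha_j)$, where
\begin{equation}\label{eq:system}
\sum_{j=1}^kA_jG(\alpha_i,\alpha_j)=1,\qquad i=1,\dots,k.
\end{equation}
\end{itemize}
\end{theorem}

The proof gives more. Say that a radial solution of \eqref{eq:u} is \emph{of type $n\geq1$} if
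$u(0)<1$ and $u'$ has exactly $n+1$ zeros in $[0,1]$, endpoints included. The solutions
that we produce in (i) and (ii) are of type $2k$ and $2k-1$ respectively.

\begin{theorem}\label{thm:more}
The function $\varphi$ has exactly two critical points in $\Sigma_k$, one with $\alpha_k<1$ and
one with $\alpha_k=1$. Statements {\rm(iii)} and {\rm(iv)} hold for every family of solutions
of type $2k$, with the first point, and for every family of solutions of type $2k-1$, with the
second. The convergence in {\rm(iv)} is uniform, and holds in $H^1(B_1)$ as well.
\end{theorem}

\begin{remark}\label{rem:face}
We shall see that $\partial_k\varphi<0$ on the whole face $\{s_k=1\}$. In case (ii), criticality
therefore has to be understood relative to the constraint $s_k\leq1$, as in the definition above.
\end{remark}

\begin{remark}
It is conjectured in \cite{BCR} that the layered solutions of \cite{BCN,BCN2} are those lying on
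the bifurcation branches $\mathcal B_i^-$ of \cite[Theorem 1.1]{BCN}. The solutions on
$\mathcal B_i^-$ are of type $i-1$, so by Theorem \ref{thm:more} they have the limit profiles
of Theorem \ref{thm:main}. We do not prove uniqueness for finite $\mu$. Nor do we revisit the
bifurcation theorems of \cite{BCN} or its remarks on annuli.
\end{remark}

The proof in \cite{BCN} builds monotone solutions on annuli by a min-max method. It shows by
blow-up that they are nondegenerate, estimates their derivatives with respect to the radii, and
glues them by a degree argument. Here the whole solution is obtained at once by shooting, and we
think of it as a particle that bounces against the wall $u=1$. The work lies in the limit
$\mu\to\infty$, and rests on three observations. A solution that stays near the wall oscillates
fast, which gives existence and also prevents the limit from sticking to the wall. The energy is
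locally Lipschitz uniformly in $\mu$, so the bounces are elastic, and this is exactly the
criticality condition for $\varphi$. Finally, elastic trajectories can be ordered by taking their
logarithmic derivative as the independent variable, so the limit is unique.

Several ingredients come from earlier work. The existence of oscillating solutions is known
independently of their asymptotics, by bifurcation \cite[Theorem 1.1]{BCN} and by shooting
(Boscaggin, Colasuonno and Noris \cite{BoCoNo}). Section \ref{sec:shooting} is a version of the
latter argument with an estimate that is uniform in $\mu$. The monotone energy is the one in
\cite[Lemma 2.2]{BCN}, and a Gronwall bound for it appears in \cite{BoCoNo}. Deriving a reflection
law from the energy is classical in the penalization of bounce problems \cite{BP,BG}. A fixed
nodal count and a monotone energy are also combined in \cite{BCZ}, for a singular limit of another
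equation. The link between $\varphi$ and the reflection law, the log-convexity in
Lemma \ref{lem:riccati}, and the uniqueness of the interior critical point for $k=1$ go back to
\cite[Section 2]{BGNT}. We have not found Proposition \ref{prop:unique} for $k\geq2$ in the
literature. All that we use is proved below, apart from the basic theory of the Cauchy problem.

Section \ref{sec:bounds} contains the energy bounds, and Section \ref{sec:shooting} the
construction of the solutions. In Section \ref{sec:limit} we describe the critical points of
$\varphi$ and prove their uniqueness. In Section \ref{sec:convergence} we pass to the limit and
prove both theorems. The Appendix recalls the formula for $G$.

\section{A priori bounds}\label{sec:bounds}

For $\mu>1$ let
\[
g_\mu(t):=e^{\mu(t-1)}-t,\qquad
V_\mu(t):=\int_1^tg_\mu=\frac{1-t^2}{2}+\frac{e^{\mu(t-1)}-1}{\mu}.
\]
The function $g_\mu$ is strictly convex and has two zeros, $\ul\in(0,1)$ and $1$. Hence $V_\mu$
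decreases strictly on $[\ul,1]$, vanishes at $1$, and increases to $+\infty$ on $[1,\infty)$. Moreover
\begin{equation}\label{eq:V}
\frac{1-t^2}{2}-\frac1\mu\leq V_\mu(t)\leq\frac{1-t^2}{2}\quad\text{for } t\in[0,1],
\qquad \lim_{\mu\to\infty}V_\mu(t)=+\infty\quad\text{for } t>1.
\end{equation}
Consider the Cauchy problem
\begin{equation}\label{eq:cauchy}
(r^mu')'+r^mg_\mu(u)=0,\qquad u(0)=\gamma,\quad u'(0)=0.
\end{equation}
Local existence, uniqueness and continuous dependence of $(u,u')$ on $\gamma$ follow as usual from
the contraction principle, applied to
$u(r)=\gamma-\int_0^r\sigma^{-m}\int_0^\sigma\tau^mg_\mu(u)\,d\tau\,d\sigma$.
The energy of a solution is
\[
E(r):=\frac{u'(r)^2}{2}+V_\mu(u(r)).
\]

\begin{lemma}\label{lem:energy}
Let $\gamma\in(\ul,1)$. The solution of \eqref{eq:cauchy} exists on $[0,1]$, and
\[
u\geq\gamma,\qquad |u'|\leq1,\qquad V_\mu(u)\leq\frac12,\qquad |E'|\leq\frac mr.
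\]
Furthermore $E$ is positive and nonincreasing, while $r^{2m}E$ is nondecreasing.
\end{lemma}

\begin{proof}
The equation gives $E'=-\frac mr(u')^2$, so $V_\mu(u)\leq E\leq V_\mu(\gamma)\leq\frac12$. As
$V_\mu>V_\mu(\gamma)$ on $(\ul,\gamma)$, the solution cannot enter this interval. Thus $u\geq\gamma$,
$V_\mu(u)\geq0$ and $(u')^2\leq2E\leq1$. This yields global existence and $|E'|\leq m/r$. It also
yields $E'\geq-\frac{2m}rE$, that is, $(r^{2m}E)'\geq0$. Since $E(0)>0$, it follows that $E>0$ on $[0,1]$.
\end{proof}

\section{Shooting analysis}\label{sec:shooting}

Let $\gamma\in(\ul,1)$. Since $E>0$, the pair $(u,u')$ never equals $(1,0)$, and we may write
\[
1-u=\rho\cos\theta,\qquad r^mu'=\rho\sin\theta,\qquad \rho>0,\quad\theta(0)=0,
\]
with $\theta$ continuous. Let $c_\mu(t):=g_\mu(t)/(t-1)$, extended continuously to $t=1$. By
convexity $c_\mu$ is strictly increasing, and $c_\mu(\ul)=0$. From \eqref{eq:cauchy} we get
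\begin{equation}\label{eq:theta}
\theta'=r^{-m}\sin^2\theta+r^mc_\mu(u)\cos^2\theta>0\qquad\text{in }(0,1].
\end{equation}

Suppose that $\theta(1)=n\pi$ for an integer $n\geq1$. Then $u$ is a solution of \eqref{eq:u} of
type $n$. The zeros of $u'$ are the points
\[
0=r_0<r_1<\dots<r_n=1,\qquad \theta(r_i)=i\pi,
\]
and $u'$ has the sign of $\sin\theta$. Therefore
\begin{equation}\label{eq:shape}
\begin{aligned}
&\text{for even } i,\ r_i\text{ is a local minimum point and } u(r_i)<1;\\
&\text{for odd } i,\ r_i\text{ is a local maximum point and } u(r_i)>1.
\end{aligned}
\end{equation}
Conversely, every solution of type $n$ arises in this way. Indeed, at a minimum point we have
$g_\mu(u)=-\Delta u\leq0$, so $u\geq\ul$. Moreover $u(0)\neq\ul$, because $u$ is not constant.

\begin{lemma}\label{lem:rotation}
Given $n\geq1$ and $0<a<b\leq1$, there is $\delta=\delta(n,a,b)\in(0,\frac12)$ such that the
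following holds for all $\mu\geq1/\delta$. We have $1-\delta>\ul$, and every solution of
\eqref{eq:cauchy} with $\gamma\in(\ul,1)$ and $u\geq1-\delta$ on $[a,b]$ satisfies
$\theta(b)-\theta(a)>n\pi$.
\end{lemma}

\begin{proof}
If $\delta<\frac12$ and $\mu\geq1/\delta$, then
\[
c_\mu(1-\delta)=\frac{1-e^{-\mu\delta}}{\delta}-1\geq\frac1{2\delta}-1>0,
\]
so $1-\delta>\ul$. Put $\kappa:=a^m(\frac1{2\delta}-1)$. By \eqref{eq:theta},
$\theta'\geq\sin^2\theta+\kappa\cos^2\theta$ on $[a,b]$. If $\theta(b)-\theta(a)\leq n\pi$, we obtain
\[
b-a\leq n\int_0^\pi\frac{d\tau}{\sin^2\tau+\kappa\cos^2\tau}=\frac{n\pi}{\sqrt\kappa},
\]
which is false once $\delta$ is small enough.
\end{proof}

\begin{proposition}\label{prop:existence}
Let $\delta_n:=\delta(n,\frac12,1)$ and $\mu\geq1/\delta_n$. Then \eqref{eq:u} has a solution of
type $n$, and every such solution satisfies $u(0)<1-\delta_n$.
\end{proposition}

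\begin{proof}
If $\gamma\in[1-\delta_n,1)$, then $u\geq1-\delta_n$ by Lemma \ref{lem:energy}, so $\theta(1)>n\pi$
by Lemma \ref{lem:rotation}. This proves the second claim. For $\gamma=\ul$ the solution is
constant, and the angle is still defined, with $\theta\equiv0$. Since $\theta(1)$ depends continuously
on $\gamma\in[\ul,1)$, it equals $n\pi$ for some $\gamma\in(\ul,1-\delta_n)$.
\end{proof}

\section{Variational characterization of the limit profiles}\label{sec:limit}

\subsection{The minimizers and the reflection law}
The nodes of $\bs\in\Sigma_k$ cut $[0,1]$ into closed intervals, which we call \emph{pieces}.
A \emph{piecewise solution} with nodes $\bs$ is a continuous function $w$ on $[0,1]$ which is a $C^2$
solution of $\Lcal w=0$ on each piece, with $w'(0)=0$, and with $w'(1)=0$ if $s_k<1$. We adopt
the convention $w'(1^+):=0$. The functions $\xi$, $\zeta$, $K$ and the scalar product
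$\langle\cdot,\cdot\rangle$ are defined in the Appendix, and $\omega:=|\partial B_1|$.

\begin{lemma}\label{lem:phi}
For $\bs\in\Sigma_k$ there is exactly one piecewise solution $U=U_\bs$ equal to $1$ at the nodes.
It is $\sum_jA_jG(\cdot,s_j)$, where $(A_j)$ is the unique solution of $\sum_jA_jG(s_i,s_j)=1$,
$i=1,\dots,k$, and it achieves $\varphi(\bs)$. The function $\varphi$ is smooth on $\Sigma_k$, and
\begin{equation}\label{eq:gradient}
\partial_j\varphi(\bs)=\omega s_j^m\big(U'(s_j^+)^2-U'(s_j^-)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:green}, the piecewise solutions are the linear combinations of the functions
$K(\cdot,s_j)=s_j^{-m}G(\cdot,s_j)$, and these functions represent the linearly independent
functionals $v\mapsto v(s_j)$. Hence their Gram matrix $M:=(K(s_i,s_j))_{i,j}$ is invertible. The only
piecewise solution equal to $1$ at the nodes is thus
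\[
U=\sum_jb_jK(\cdot,s_j),\qquad b:=M^{-1}\mathbf 1,\qquad \mathbf 1:=(1,\dots,1)^T,
\]
which is the stated formula with $A_j=s_j^{-m}b_j$. It is orthogonal to every function vanishing
at the nodes, so it is the minimizer in \eqref{eq:phi}, and
$\varphi=\omega\langle U,U\rangle=\omega\,\mathbf 1^TM^{-1}\mathbf 1$. The entries of $M$ are
$\xi(s_i)\zeta(s_j)$ for $i\leq j$. Therefore $\varphi$ is smooth, and
$\partial_j\varphi=-\omega\,b^T(\partial_jM)b$.

Put $S:=\sum_{i\neq j}b_i\,\partial_rK(s_j,s_i)$. Then
\[
U'(s_j^-)=S+b_j\xi'(s_j)\zeta(s_j),\qquad U'(s_j^+)=S+b_j\xi(s_j)\zeta'(s_j),
\]
where both sides of the second identity vanish if $s_j=1$. Consequently
\[
b^T(\partial_jM)b=2b_jS+b_j^2(\xi\zeta)'(s_j)=b_j\big(U'(s_j^-)+U'(s_j^+)\big).
\]
By \eqref{eq:wronskian} we have $b_j=s_j^m(U'(s_j^-)-U'(s_j^+))$, and \eqref{eq:gradient} follows.
\end{proof}

\begin{lemma}\label{lem:riccati}
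The function $U=U_\bs$ is positive. On each piece, $P:=U'/U$ vanishes at a point which is not a
node, has a positive derivative, and solves
\begin{equation}\label{eq:riccati}
P'=F(r,P),\qquad F(r,x):=1-x^2-\frac{mx}{r}.
\end{equation}
\end{lemma}

\begin{proof}
Each piece contains a point $\beta$, not a node, with $U'(\beta)=0$. This follows from the boundary
conditions or from Rolle's theorem. Since $U\not\equiv0$ on the piece, $U(\beta)\neq0$. The identity
$r^mU'(r)=\int_\beta^r\tau^mU\,d\tau$ shows that $|U|$ grows as we move away from $\beta$. So $U$
has a constant sign on the piece, and it equals $1$ at a node.

Equation \eqref{eq:riccati} is a restatement of $\Lcal U=0$. We have $P'(\beta)=1$ if $\beta>0$, and
$P'(\beta)=1/N$ if $\beta=0$. At a zero of $P'$, differentiating \eqref{eq:riccati} gives
$P''=mP/r^2$. At a first zero of $P'$ to the right of $\beta$ we would thus have $P>0$ and $P''>0$,
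although $P'$ is positive just before. At a first zero to the left of $\beta$ we would have $P<0$
and $P''<0$, although $P'$ is positive just after. Hence $P'$ has no zero.
\end{proof}

In particular, $U_\bs<1$ away from the nodes, $U_\bs'(s_j^-)>0$ for all $j$, and $U_\bs'(s_j^+)<0$ if
$s_j<1$. By \eqref{eq:gradient}, this proves Remark \ref{rem:face}. It also shows that $\bs$ is
critical if and only if $U_\bs$ obeys the \emph{reflection law}
\begin{equation}\label{eq:reflection}
U_\bs'(s_j^+)=-U_\bs'(s_j^-)\qquad\text{whenever } s_j<1.
\end{equation}

\subsection{Uniqueness of the critical points}

\begin{proposition}\label{prop:unique}
In $\Sigma_k$, the function $\varphi$ has at most one critical point with $s_k<1$, and at most one
with $s_k=1$.
\end{proposition}

\begin{proof}
Let $\bs$ and $\tilde\bs$ be critical points of the same kind. Write $U=U_\bs$, $P=U'/U$ and
$p_j:=U'(s_j^-)>0$, and use tildes for the objects attached to $\tilde\bs$. On the first piece
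$U=\xi/\xi(s_1)$. By \eqref{eq:reflection}, each piece determines the Cauchy data of $U$ on the next
one, which ends when $U$ returns to $1$ or at $r=1$. So $s_1=\tilde s_1$ implies $\bs=\tilde\bs$.
Assume then that $s_1<\tilde s_1$. We claim that
\begin{equation}\label{eq:order}
s_j<\tilde s_j\quad\text{and}\quad p_j<\tilde p_j\qquad\text{for } j=1,\dots,k.
\end{equation}
For $j=1$ this holds because $\tilde P=\xi'/\xi$ is strictly increasing on $[0,\tilde s_1]$, and
$P=\tilde P$ on $[0,s_1]$.

Suppose that \eqref{eq:order} holds for some $j<k$. On $[s_j,s_{j+1}]$ the function $P$ increases
from $-p_j$ to $p_{j+1}$. Let $R$ be its inverse there, and let $\tilde R$ be the inverse of
$\tilde P$ on $[\tilde s_j,\tilde s_{j+1}]$. Both solve $R'(x)=1/F(R(x),x)$ in the region
$\{F>0\}$, and
\[
\tilde R(-p_j)>\tilde R(-\tilde p_j)=\tilde s_j>s_j=R(-p_j).
\]
Distinct solutions of this equation do not meet, so
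\begin{equation}\label{eq:R}
\tilde R>R\qquad\text{wherever both are defined.}
\end{equation}
Put $h(x):=x/F(R(x),x)$ and $\tilde h(x):=x/F(\tilde R(x),x)$. Both have the sign of $x$, and on
their common domain
\[
h-\tilde h=\frac{mx^2}{F(R,x)F(\tilde R,x)}\Big(\frac1R-\frac1{\tilde R}\Big)\geq0.
\]
The change of variables $x=P(r)$ gives
\[
\int_{-p_j}^{p_{j+1}}h\,dx=\int_{s_j}^{s_{j+1}}P\,dr=\log U(s_{j+1})-\log U(s_j)=0,
\]
and likewise for $\tilde h$. If we had $\tilde p_{j+1}\leq p_{j+1}$, then
\[
0=\int_{-\tilde p_j}^{\tilde p_{j+1}}\tilde h
<\int_{-p_j}^{\tilde p_{j+1}}\tilde h
\leq\int_{-p_j}^{\tilde p_{j+1}}h
\leq\int_{-p_j}^{p_{j+1}}h=0,
\]
which is absurd. So $\tilde p_{j+1}>p_{j+1}$, and \eqref{eq:R} yields
$\tilde s_{j+1}=\tilde R(\tilde p_{j+1})>\tilde R(p_{j+1})>R(p_{j+1})=s_{j+1}$. This proves
\eqref{eq:order}.

If $s_k=\tilde s_k=1$, then \eqref{eq:order} is already a contradiction. Otherwise, define $R$ and
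$\tilde R$ in the same way on the last pieces $[s_k,1]$ and $[\tilde s_k,1]$. The proof of
\eqref{eq:R} applies unchanged, whereas the Neumann condition gives $R(0)=\tilde R(0)=1$. This is
again a contradiction.
\end{proof}

\section{Existence and convergence of the $k$-layer solutions}\label{sec:convergence}

\subsection{Asymptotic behaviour of the solutions of type $n$}

\begin{proposition}\label{prop:limit}
Let $n\in\{2k-1,2k\}$, and let $u_\mu$ be solutions of type $n$ along a sequence $\mu\to\infty$.
Along a subsequence, their $k$ local maximum points converge to a critical point
$\ba\in\Sigma_k$ of $\varphi$, and $u_\mu\to U_{\ba}$ uniformly and in $H^1(B_1)$. Moreover
$\alpha_k=1$ if and only if $n$ is odd.
\end{proposition}

\begin{proof}
Let $E_\mu$ be the energy of $u_\mu$, and let $r_{0,\mu}<\dots<r_{n,\mu}$ be the zeros of $u_\mu'$.
By Lemma \ref{lem:energy} and the Arzel\`a--Ascoli theorem, we may assume that $u_\mu\to U$
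uniformly and that $r_{i,\mu}\to r_i$ for each $i$. From $V_\mu(u_\mu)\leq\frac12$ and \eqref{eq:V}
we get $U\leq1$. By \eqref{eq:shape}, $U(r_i)=1$ for odd $i$. Put $\alpha_j:=r_{2j-1}$ for
$j=1,\dots,k$.

\smallskip
\emph{Step 1: the points $r_i$ are distinct.} Let $\eta:=\delta_n/2$. Since $u_\mu(0)<1-2\eta$ by
Proposition \ref{prop:existence}, and $|u_\mu'|\leq1$, we have $u_\mu(\eta)\leq1-\eta$. Thus, for
large $\mu$,
\[
E_\mu(\eta)\geq V_\mu(1-\eta)\geq\frac\eta2-\frac1\mu\geq\frac\eta4 .
\]
The two monotonicity properties in Lemma \ref{lem:energy} now give
\[
E_\mu(r)\geq E_\mu(1)\geq\eta^{2m}E_\mu(\eta)\geq c:=\frac{\eta^{2m+1}}{4}
\qquad\text{for all } r\in[0,1].
\]
For even $i$, it follows from \eqref{eq:shape} and \eqref{eq:V} that
\[
c\leq E_\mu(r_{i,\mu})=V_\mu(u_\mu(r_{i,\mu}))\leq1-u_\mu(r_{i,\mu}).
\]
For odd $i$ we have $u_\mu(r_{i,\mu})>1$. As $|u_\mu'|\leq1$, we conclude that
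$r_{i+1,\mu}-r_{i,\mu}\geq c$ for $0\leq i<n$. Hence $\ba\in\Sigma_k$, and $\alpha_k=1$ exactly when
$n$ is odd.

\smallskip
\emph{Step 2: $U<1$ away from the nodes $\alpha_j$.} The function $U\leq1$ is monotone on each
interval $[r_i,r_{i+1}]$, and one endpoint of this interval is a node, where $U=1$. If $U$ took the
value $1$ at a point other than a node, it would therefore equal $1$ on some interval $[a,b]$ with
$0<a<b\leq1$. For large $\mu$ we would have $u_\mu\geq1-\delta(n,a,b)$ on $[a,b]$. By
Lemma \ref{lem:rotation}, the angle of $u_\mu$ would increase by more than $n\pi$ on $[a,b]$. This is
impossible, as its total increase on $[0,1]$ is $n\pi$.

\smallskip
\emph{Step 3: $U=U_{\ba}$.} Let $J$ be a connected component of
$[0,1]\setminus\{\alpha_1,\dots,\alpha_k\}$. By Step 1, it contains exactly one point $r_i$ with $i$
even. By Step 2, $e^{\mu(u_\mu-1)}\to0$ uniformly on compact subsets of $J$. Hence, for $r\in J$,
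\[
r^mu_\mu'(r)=\int_{r_{i,\mu}}^r\tau^m\big(u_\mu-e^{\mu(u_\mu-1)}\big)\,d\tau
\ \longrightarrow\ \int_{r_i}^r\tau^mU\,d\tau .
\]
Since $|u_\mu'|\leq1$, dominated convergence shows that
$U'(r)=r^{-m}\int_{r_i}^r\tau^mU\,d\tau$ in $J$, and that $u_\mu\to U$ in $H^1(B_1)$. In particular,
$\Lcal U=0$ in $J$ and $U'(r_i)=0$. So $U$ is a piecewise solution equal to $1$ at the nodes, and
$U=U_{\ba}$ by Lemma \ref{lem:phi}.

\smallskip
\emph{Step 4: $\ba$ is critical.} If $r$ is not a node, then Steps 2 and 3 and \eqref{eq:V} give
\[
E_\mu(r)\to\tfrac12\big(U'(r)^2+1-U(r)^2\big).
\]
Let $\alpha_j<1$. By Lemma \ref{lem:energy}, for small $\varepsilon>0$,
\[
|E_\mu(\alpha_j+\varepsilon)-E_\mu(\alpha_j-\varepsilon)|
\leq\frac{2m\varepsilon}{\alpha_j-\varepsilon}.
\]
Letting $\mu\to\infty$ and then $\varepsilon\to0$, we find $U'(\alpha_j^+)^2=U'(\alpha_j^-)^2$. By
\eqref{eq:gradient}, this means that $\partial_j\varphi(\ba)=0$.
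\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:more}}
For large $\mu$, Proposition \ref{prop:existence} provides solutions of type $2k$ and of type $2k-1$.
By \eqref{eq:shape}, their local maximum points are $r_1,r_3,\dots,r_{2k-1}$, and the last of these
equals $1$ only for type $2k-1$. This proves (i) and (ii).

Applied to these solutions, Proposition \ref{prop:limit} shows that $\varphi$ has a critical point
with $\alpha_k<1$ and one with $\alpha_k=1$. By Proposition \ref{prop:unique} there are no others.
For any family of solutions of type $2k$, or of type $2k-1$, the limit in
Proposition \ref{prop:limit} is therefore independent of the subsequence, so the whole family
converges as $\mu\to\infty$. Finally, $U_{\ba}=\sum_jA_jG(\cdot,\alpha_j)$ with $(A_j)$ solving
\eqref{eq:system}, by Lemma \ref{lem:phi}. This proves (iii), (iv) and Theorem \ref{thm:more}. \qed

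\appendix

\section{The Green function}

We recall the standard construction of $G$; compare \cite[Proposition 2.1]{BGNT} and
\cite[Appendix A]{BCN}. Let $\xi$ solve $\Lcal\xi=0$ with $\xi(0)=1$ and $\xi'(0)=0$. From
$r^m\xi'=\int_0^r\tau^m\xi\,d\tau$ we see that $\xi$ and $\xi'$ are positive on $(0,1]$. Let $\zeta$
solve $\Lcal\zeta=0$ on $(0,1]$ with $\zeta(1)=1/\xi'(1)$ and $\zeta'(1)=0$. The weighted Wronskian
is constant, so
\begin{equation}\label{eq:wronskian}
r^m(\xi'\zeta-\xi\zeta')=1\qquad\text{on }(0,1].
\end{equation}
For $r\in[0,1]$ and $s\in(0,1]$ put
\[
K(r,s):=\xi(\min\{r,s\})\,\zeta(\max\{r,s\}),\qquad G(r,s):=s^mK(r,s).
\]
By \eqref{eq:wronskian}, $G(\cdot,s)$ is a piecewise solution with the single node $s$, and
$\partial_rG(s^-,s)-\partial_rG(s^+,s)=1$. For $s<1$ it is thus the Green function. We equip
$H^1_{rad}(B_1)$ with the scalar product
\[
\langle w,v\rangle:=\int_0^1(w'v'+wv)\,r^m\,dr,
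\qquad\text{so that}\quad \|w\|^2_{H^1(B_1)}=\omega\langle w,w\rangle .
\]

\begin{lemma}\label{lem:green}
We have $\langle K(\cdot,s),v\rangle=v(s)$ for all $s\in(0,1]$ and $v\in H^1_{rad}(B_1)$. The
piecewise solutions with nodes $\bs\in\Sigma_k$ are exactly the linear combinations of
$K(\cdot,s_1),\dots,K(\cdot,s_k)$.
\end{lemma}

\begin{proof}
Let $w$ be a piecewise solution with nodes $\bs$. Integration by parts on each piece gives
\[
\langle w,v\rangle=\sum_{j=1}^kb_j\,v(s_j),\qquad b_j:=s_j^m\big(w'(s_j^-)-w'(s_j^+)\big),
\]
for smooth radial $v$. By density this holds for all $v\in H^1_{rad}(B_1)$, because evaluation at a
positive radius is continuous. Taking $w=K(\cdot,s)$ gives the first claim. For general $w$, it
follows that $w-\sum_jb_jK(\cdot,s_j)$ is orthogonal to every $v$, and hence vanishes. Conversely,
each $K(\cdot,s_j)$ is a piecewise solution with nodes $\bs$.
\end{proof}

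\begin{thebibliography}{99}

\bibitem{BG} V. Benci and F. Giannoni,
\emph{Periodic bounce trajectories with a low number of bounce points},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{6} (1989), 73--93.

\bibitem{BCN} D. Bonheure, J.-B. Casteras and B. Noris,
\emph{Multiple positive solutions of the stationary Keller--Segel system},
Calc. Var. Partial Differential Equations \textbf{56} (2017); arXiv:1603.07374.
Statement numbers refer to the preprint.

\bibitem{BCN2} D. Bonheure, J.-B. Casteras and B. Noris,
\emph{Layered solutions with unbounded mass for the Keller--Segel equation},
J. Fixed Point Theory Appl. \textbf{19} (2017), 529--558.

\bibitem{BCR} D. Bonheure, J.-B. Casteras and C. Rom\'an,
\emph{Unbounded mass radial solutions for the Keller--Segel equation in the disk},
Calc. Var. Partial Differential Equations \textbf{60} (2021); arXiv:1709.10471.

\bibitem{BGNT} D. Bonheure, M. Grossi, B. Noris and S. Terracini,
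\emph{Multi-layer radial solutions for a supercritical Neumann problem},
J. Differential Equations \textbf{261} (2016), 455--504.

\bibitem{BoCoNo} A. Boscaggin, F. Colasuonno and B. Noris,
\emph{Multiple positive solutions for a class of $p$-Laplacian Neumann problems without growth
conditions}, ESAIM Control Optim. Calc. Var. \textbf{24} (2018); arXiv:1703.05727.

\bibitem{BCZ} A. Boscaggin, F. Colasuonno and R. Ziegele,
\emph{Collapse and saturation for radial nodal solutions of a Lorentz--Minkowski mean curvature
equation}, arXiv:2610.10166.

\bibitem{BP} G. Buttazzo and D. Percivale,
\emph{On the approximation of the elastic bounce problem on Riemannian manifolds},
J. Differential Equations \textbf{47} (1983), 227--245.

\bibitem{KS} E. F. Keller and L. A. Segel,
\emph{Initiation of slime mold aggregation viewed as an instability},
J. Theoret. Biol. \textbf{26} (1970), 399--415.

\bibitem{LNT} C.-S. Lin, W.-M. Ni and I. Takagi,
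\emph{Large amplitude stationary solutions to a chemotaxis system},
J. Differential Equations \textbf{72} (1988), 1--27.

\bibitem{MNW} A. Malchiodi, W.-M. Ni and J. Wei,
\emph{Multiple clustered layer solutions for semilinear Neumann problems on a ball},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005), 143--163.

\bibitem{PV} A. Pistoia and G. Vaira,
\emph{Steady states with unbounded mass of the Keller--Segel system},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), 203--222.

\end{thebibliography}

\end{document}
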